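\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\setlist[enumerate]{label=\textup{(\alph*)},ref=(\alph*)}

\DeclareMathOperator{\Pic}{Pic}
\newcommand{\et}{\textup{\'et}}
\newcommand{\tame}{\mathrm{tame}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Eb}{\overline{E}}

\title{A Short Proof of Kindler's Theorem on Regular Singular
Stratified Bundles with Abelian Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
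\maketitle

\begin{abstract}
Let $X$ be a smooth connected variety over an algebraically closed field of
positive characteristic, and suppose that $X$ has a good compactification.
Kindler showed that if the tame fundamental group of $X$ has no nontrivial
abelian quotient, then regular singular stratified bundles on $X$ with abelian
monodromy are trivial.

We prove this directly from the definition of regular singularity. One
explicit differential operator and a count of pole orders replace the formal
classification at the boundary, the theory of exponents and the extension
theorem for stratified bundles.

\medskip\noindent
2020 Mathematics Subject Classification: 14E20, 14F10, 14G17

\noindent
Keywords and Phrases: Stratified bundles, regular singularities, tame
fundamental group, Frobenius
\end{abstract}

\section{Introduction and statement of the theorem}

Let $k$ be an algebraically closed field and $X$ a smooth connected
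$k$-variety, where ``variety'' means separated scheme of finite type.
For $k=\mathbb{C}$, the theorem of Malcev and Grothendieck
\cite{Grothendieck} and the Riemann--Hilbert correspondence show that $X$
carries no nontrivial regular singular flat connection once
$\pi_1^{\et}(X)$ vanishes.

From now on $k$ has characteristic $p>0$. The counterpart of a flat connection
is then a \emph{stratified bundle}: a vector bundle with a compatible left
action of the sheaf $\sD_{X/k}$ of all differential operators. It is
\emph{trivial} if it is isomorphic, with this action, to some
$\cO_X^{\oplus m}$. For projective $X$, the analogue of the complex statement
was conjectured by Gieseker \cite{Gieseker} and proved by Esnault and Mehta
\cite{EM}. Kindler \cite{Kindler} proposed a version for open varieties, in
terms of regular singular stratified bundles and the tame fundamental group
$\Pi_X^{\tame}$ of \cite{KS}. His main result is its abelian case. To state it,
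we write $\Pi_X^{\ab,(p')}$ for the maximal abelian prime-to-$p$ quotient of
$\Pi_X^{\tame}$, which is also that of $\pi_1^{\et}(X)$.

\begin{Theorem}[{\cite[Thm.~4.2]{Kindler}}]\label{thm:main}
Suppose that $X$ has a good compactification, that is, $X$ is the complement
of a strict normal crossings divisor in a smooth, proper, connected variety
$\Xb$. Suppose also that $\Pi_X^{\ab,(p')}=0$ and that $\Z/p\Z$ is not a
quotient of $\Pi_X^{\tame}$. Then a regular singular stratified bundle on $X$
whose monodromy group is abelian is trivial.

Equivalently, the Tannaka group of the category of regular singular stratified
bundles on $X$ has trivial abelianization.
\end{Theorem}

The theorem amounts to two assertions: stratified line bundles are trivial,
and regular singular extensions of trivial bundles split. Regular singularity
matters only for the second. Kindler proves it by passing to the completion at
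a boundary point. There he combines Gieseker's formal decomposition theorem
\cite[Thm.~3.3]{Gieseker} with Deligne's theorem on the existence of fiber
functors to show that the $p$-adic exponents are integers. The extension
theorem \cite[Cor.~5.4]{KindlerTame} then yields a stratified bundle on $\Xb$,
and he concludes by \cite[Prop.~2.4]{EM}, which rests on work of dos Santos
\cite{DosSantos}. Van der Put's later treatment of the additive group as a
monodromy group on curves \cite[\S3.3]{vdP} also proceeds by reduction to
\cite{DosSantos}. We know of no other proof of Theorem~\ref{thm:main} in its
full generality.

The proof below uses none of these results. Its main point is that the operator
\[
  P_n=\sum_{0\le a_1,\dots,a_d<p^n}(-x)^a\,\partial^{(a)},
\]
which projects functions onto $p^n$-th powers, is logarithmic. When it is
applied to a section of a regular singular bundle, the poles therefore stay
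bounded as $n$ grows. But a $p^n$-th power whose poles have order less than
$p^n$ has no poles at all. This puts the obstructions to splitting an extension
directly into $H^1(\Xb,\cO_{\Xb})$, where Frobenius is nilpotent.

Section~\ref{sec:general} contains the properties of $P_n$ and a lemma on
decreasing sequences of torsors. We apply them to the sheaf $\cO_X^\times$ in
Section~\ref{sec:line}, and to $\cO_{\Xb}$ in Section~\ref{sec:ext}, where the
proof is completed. No theorem about stratified bundles is needed beyond the
Tannakian formalism that defines the monodromy group. The geometric input is
classical and is also required in \cite{Kindler}: Kummer and Artin--Schreier
theory, the Picard variety, and the finite generation of the N\'eron--Severi
group.

Several ingredients are borrowed. The division into two cases is Kindler's.
The operator $P_1$ comes from Katz's proof of Cartier's theorem
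\cite[\S5]{Katz}, and its higher versions are familiar from Frobenius descent.
Lemma~\ref{lem:torsors} is an elementary substitute for the computations with
inverse limits in \cite{DosSantos} and \cite[\S3]{Kindler}.
Lemma~\ref{lem:mult} shortens arguments from the introduction of \cite{EM} and
from \cite[\S3]{Kindler}, where line bundles are treated even without a good
compactification. Lemma~\ref{lem:add} is standard and occurs in the proof of
\cite[Prop.~2.4]{EM}. The new step is the construction of torsors on $\Xb$ in
Proposition~\ref{prop:ext}.

\section{Generalities on differential operators and torsors}\label{sec:general}

Fix a good compactification $j:X\hookrightarrow\Xb$ with reduced boundary $D$,
and put $d=\dim X$. We write $F$ for the $p$-th power map and
$\cO^{p^n}=F^n\cO$ for the sheaf of $p^n$-th powers.

A \emph{chart} is an affine open set $U\subset\Xb$ with an \'etale map
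$(x_1,\dots,x_d):U\to\A^d_k$ such that $D\cap U$ is the divisor of
$x_1\cdots x_s$ for some $0\le s\le d$. Then $U\cap X$ is again a chart, with
$s=0$. The $\cO_U$-module $\sD_{U/k}$ has a basis $\partial^{(a)}$,
$a\in\N^d$, with $\partial^{(0)}=1$ and
\[
  \partial^{(a)}(x^b)=\binom{b}{a}x^{b-a},\qquad
  \partial^{(a)}\circ f=\sum_{b+c=a}\partial^{(b)}(f)\,\partial^{(c)}
  \quad(f\in\cO_U)
\]
in multi-index notation; see \cite[\S16.11]{EGA}. A section $e$ of a
stratified bundle is \emph{horizontal} if $\partial^{(a)}e=0$ for all $a\neq0$
on all charts, or equivalently if $f\mapsto fe$ is $\sD_{X/k}$-linear.

\begin{Definition}
On a chart, put $\delta^{(a)}=x^a\partial^{(a)}$ and
\[
  P_n=\sum_{0\le a_1,\dots,a_d<p^n}(-1)^{|a|}\,\delta^{(a)}.
\]
For a stratified bundle $E$ on $X$, let $E_n\subset E$ be the sheaf of sections
that are killed by every local differential operator which kills
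$\cO_X^{p^n}$.
\end{Definition}

The sheaves $E_n$ are those of \cite[Thm.~1.3]{Gieseker}. Their definition
involves no coordinates. It shows at once that $E_{n+1}\subset E_n$ and that
$E_n$ is an $\cO_X^{p^n}$-module.

\begin{Lemma}\label{lem:projector}
Let $E$ be a stratified bundle. On a chart $U\subset X$ the following hold.
\begin{enumerate}
\item\label{it:image} $P_n(1)=1$ and $P_n(E)\subset E_n$.
\item\label{it:ratio} If $e\in E_n$ and $f\in\cO_U$, then $P_n(fe)=P_n(f)e$
  and $P_n(f)\in\cO_U^{p^n}$. In particular, $P_n$ is the identity on $E_n$,
  and $(\cO_X)_n=\cO_X^{p^n}$.
\item\label{it:horizontal} A section that lies in $E_n$ for all large $n$ is
  horizontal.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $q=p^n$. By the Leibniz rule, $f\mapsto\sum_a\partial^{(a)}(f)\,t^a$ is a
ring homomorphism $\cO_U\to\cO_U[[t_1,\dots,t_d]]$. Taking $q$-th powers shows
that $\partial^{(a)}$ kills $\cO_U^q$ when $a\ne0$ and all $a_i<q$. This gives
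\ref{it:horizontal}, and it shows that $P_n$ is $\cO_U^q$-linear.

Since $U\to\A^d_k$ is \'etale and $k$ is perfect, the monomials $x^b$ with
$0\le b_i<q$ form a basis of $\cO_U$ over $\cO_U^q$. For these, the binomial
theorem gives
\[
  P_n(x^b)=x^b\sum_{a\le b}(-1)^{|a|}\binom{b}{a}=
  \begin{cases}1&\text{if }b=0,\\ 0&\text{otherwise.}\end{cases}
\]
Thus $P_n(1)=1$ and $P_n(\cO_U)\subset\cO_U^q$. If an operator $\theta$ kills
$\cO^q$, then $\theta P_n=0$ in $\sD_{X/k}$, which proves \ref{it:image}.
Finally, the operator $P_n\circ f-P_n(f)$ kills $\cO^q$, so it kills $E_n$.
This proves \ref{it:ratio}.
\end{proof}

Horizontal sections will be produced by the following lemma.

\begin{Lemma}\label{lem:torsors}
Let $A$ be a sheaf of abelian groups on a topological space $Z$, with an
injective endomorphism $F$ such that
\begin{equation}\label{eq:star}
  F\text{ is bijective on }H^0(Z,A)
  \qquad\text{and}\qquad
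  \bigcap_{n\ge0}F^nH^1(Z,A)=0. \tag{$*$}
\end{equation}
Let $T_{n_0}\supset T_{n_0+1}\supset\cdots$ be sheaves of sets such that $T_n$
is a torsor under $F^nA$, with actions compatible with the inclusions. Then the
$T_n$ have a common global section.
\end{Lemma}

\begin{proof}
Through $F^n:A\xrightarrow{\sim}F^nA$, the torsor $T_n$ has a class
$c_n\in H^1(Z,A)$. If local sections of $T_{n+1}$ give the cocycle
$F^{n+1}(a_{ij})$, then as sections of $T_n$ they give the cocycle
$F^n(Fa_{ij})$. Hence $c_n=F(c_{n+1})$, and \eqref{eq:star} forces all $c_n$
to vanish. So each $T_n(Z)$ is nonempty, and it is a single orbit of
$F^nH^0(Z,A)=H^0(Z,A)$. The inclusions $T_{n+1}(Z)\subset T_n(Z)$ are
therefore equalities.
\end{proof}

\subsection{Regular singularities and tame coverings}

\begin{Definition}
A \emph{logarithmic lattice} for a stratified bundle $E$ is a coherent
$\cO_{\Xb}$-submodule $\Eb\subset j_*E$ with $\Eb|_X=E$ which, on every chart,
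is stable under all the operators $\delta^{(a)}$.
\end{Definition}

By definition \cite[\S2.1]{Kindler}, a regular singular stratified bundle
extends to a torsion free coherent sheaf on $\Xb$ with an action of
$\sD_{\Xb/k}(\log D)$. This ring contains the $\delta^{(a)}$, so such an
extension is a logarithmic lattice. We use nothing else about regular
singularity.

\begin{Remark}\label{rem:lattice}
Let $\Eb$ be a logarithmic lattice for $E$.
\begin{enumerate}
\item\label{it:sub} A stratified subbundle $E'\subset E$ has the logarithmic
  lattice $\Eb\cap j_*E'$.
\item\label{it:twist} The sheaves $\Eb(ND)$, $N\ge0$, whose union is $j_*E$,
  are logarithmic lattices. Indeed, for $x^u=(x_1\cdots x_s)^{-N}$ the Leibniz
  rule reads
  \[
    \delta^{(a)}(x^ue)=x^u\sum_{b+c=a}\binom{u}{b}\delta^{(c)}(e).
  \]
\end{enumerate}
\end{Remark}

\begin{Remark}\label{rem:tame}
Galois coverings of $X$ of degree prime to $p$ are tame. A connected \'etale
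covering of the normal variety $\Xb$ restricts to a connected tame covering of
$X$. Consequently:
\begin{enumerate}
\item\label{it:ell} If $\Pi_X^{\ab,(p')}=0$, then
  $H^1_{\et}(X,\Z/\ell\Z)=H^1_{\et}(\Xb,\Z/\ell\Z)=0$ for all primes
  $\ell\ne p$.
\item\label{it:p} If $\Z/p\Z$ is not a quotient of $\Pi_X^{\tame}$, then
  $H^1_{\et}(\Xb,\Z/p\Z)=0$.
\end{enumerate}
\end{Remark}

\section{Case I: Line bundles}\label{sec:line}

We keep the notation of Section~\ref{sec:general} and recall three classical
facts. Since $\Xb$ is smooth and proper, $\Pic^0(\Xb)$ is the group of
$k$-points of an abelian variety \cite[\S\S8.2, 8.4]{BLR}. The quotient
$\Pic(\Xb)/\Pic^0(\Xb)$ is finitely generated \cite[XIII, Thm.~5.1]{SGA6}.
For a prime $\ell\ne p$, an abelian variety of dimension $g$ has $\ell^{2g}$
points killed by $\ell$ \cite[\S6]{Mumford}.

\begin{Lemma}\label{lem:mult}
If $\Pi_X^{\ab,(p')}=0$, then the sheaf $\cO_X^\times$ on $X$ satisfies
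\eqref{eq:star}.
\end{Lemma}

\begin{proof}
Let $Z$ be $X$ or $\Xb$, and let $\ell\neq p$ be any prime. In the Kummer
sequence
\[
  0\to\cO(Z)^\times/(\cO(Z)^\times)^\ell\to H^1_{\et}(Z,\mu_\ell)
  \to\Pic(Z)[\ell]\to0
\]
the middle term vanishes by Remark~\ref{rem:tame}\,\ref{it:ell}, and hence so
do the outer terms.

Taking divisors embeds $\cO(X)^\times/k^\times$ in the free abelian group on
the components of $D$. Being $\ell$-divisible, this subgroup is zero. So
$\cO(X)^\times=k^\times$, on which $F$ is bijective.

From $\Pic(\Xb)[\ell]=0$ we get $\Pic^0(\Xb)=0$. Thus $\Pic(\Xb)$ and its
quotient $\Pic(X)$ are finitely generated. As $\Pic(X)$ has no prime-to-$p$
torsion, it is the sum of a free abelian group and a finite $p$-group.
Hence $\bigcap_np^n\Pic(X)=0$.
\end{proof}

\begin{Proposition}\label{prop:line}
If $\Pi_X^{\ab,(p')}=0$, then every stratified line bundle $L$ on $X$ is
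trivial.
\end{Proposition}

\begin{proof}
Let $T_n$ be the sheaf of local generators of $L$ that lie in $L_n$. We check
that $T_n$ is a torsor under $F^n\cO_X^\times$, acting by multiplication.

Given a closed point $z\in X$, choose a chart in $X$ whose coordinates vanish
at $z$, and a generator $e$ of $L$ near $z$. Then $P_ne\equiv e$ modulo
$(x_1,\dots,x_d)L$, so $P_ne$ is a section of $T_n$ near $z$ by
Lemma~\ref{lem:projector}\,\ref{it:image}. If $e$ and $fe$ are two local
sections of $T_n$, then $fe=P_n(fe)=P_n(f)e$ by
Lemma~\ref{lem:projector}\,\ref{it:ratio}, so the unit $f$ is a $p^n$-th power.

By Lemmas~\ref{lem:torsors} and~\ref{lem:mult}, the $T_n$ have a common global
section. It generates $L$, and it is horizontal by
Lemma~\ref{lem:projector}\,\ref{it:horizontal}.
\end{proof}

\section{Case II: Extensions of trivial bundles}\label{sec:ext}

We now run the same argument additively, with $\Xb$ in place of $X$.

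\begin{Lemma}\label{lem:add}
If $\Z/p\Z$ is not a quotient of $\Pi_X^{\tame}$, then the sheaf
$\cO_{\Xb}^{\oplus m}$ on $\Xb$ satisfies \eqref{eq:star} for every $m$.
\end{Lemma}

\begin{proof}
We may take $m=1$. The map $F$ is bijective on $H^0(\Xb,\cO_{\Xb})=k$. By
Remark~\ref{rem:tame}\,\ref{it:p} and the Artin--Schreier sequence, $F$ fixes
no nonzero vector of $H^1(\Xb,\cO_{\Xb})$. A finite dimensional $k$-vector
space with a $p$-linear endomorphism is the direct sum of the span of the fixed
vectors and a stable subspace on which the endomorphism is nilpotent
\cite[\S14]{Mumford}. So $F$ is nilpotent on $H^1(\Xb,\cO_{\Xb})$.
\end{proof}

\begin{Proposition}\label{prop:ext}
Suppose that $\Z/p\Z$ is not a quotient of $\Pi_X^{\tame}$. Then an exact
sequence of stratified bundles
\[
  0\to\cO_X^{\oplus m}\to E\xrightarrow{\ \pi\ }\cO_X\to0
\]
splits whenever $E$ has a logarithmic lattice.
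\end{Proposition}

\begin{proof}
Cover $\Xb$ by finitely many charts $U_i$. Since $U_i\cap X$ is affine, there
are sections $e_i\in E(U_i\cap X)$ with $\pi(e_i)=1$. By
Remark~\ref{rem:lattice}\,\ref{it:twist} we can choose a logarithmic lattice
$\Eb$ that contains $\cO_{\Xb}^{\oplus m}$ and has $e_i\in\Eb(U_i)$ for all
$i$. As $\Eb\cap j_*\cO_X^{\oplus m}$ is coherent, there is an $r\ge0$ with
\begin{equation}\label{eq:bound}
  \cO_{\Xb}^{\oplus m}\ \subset\ \Eb\cap j_*\cO_X^{\oplus m}\ \subset\
  \cO_{\Xb}(rD)^{\oplus m}.
\end{equation}
For all $n$ with $p^n>r$, define a sheaf on $\Xb$ by
\[
  T_n=\{\,e\in\Eb\cap j_*E_n \mid \pi(e)=1\,\}.
\]
These sheaves decrease with $n$, and $F^n\cO_{\Xb}^{\oplus m}$ acts freely on
$T_n$ by addition. We check that $T_n$ is a torsor.

First, $T_n(U_i)$ contains $P_ne_i$, where $P_n$ is formed in the coordinates
of $U_i$. Indeed, this section lies in $\Eb$ because $P_n$ is a signed sum of
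operators $\delta^{(a)}$. By Lemma~\ref{lem:projector}\,\ref{it:image} it lies
in $j_*E_n$, and $\pi(P_ne_i)=P_n(1)=1$.

Next, consider two sections of $T_n$ over a nonempty open set $V$. Their
difference lies in the kernel of $\pi$, so it is an $m$-tuple of regular
functions on $V\cap X$. Let $f$ be one of them. By
Lemma~\ref{lem:projector}\,\ref{it:ratio}, $f=g^{p^n}$ for a regular function
$g$ on $V\cap X$. If $g$ had a pole along a component of $D\cap V$, then $f$
would have a pole of order at least $p^n>r$, contrary to \eqref{eq:bound}.
Since $V$ is normal, $g$ is regular on $V$. So the action is transitive.

By Lemmas~\ref{lem:torsors} and~\ref{lem:add}, the $T_n$ have a common global
section $e$. It is horizontal by
Lemma~\ref{lem:projector}\,\ref{it:horizontal}, and $\pi(e)=1$. Thus
$f\mapsto fe$ splits the sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E$ be regular singular with abelian monodromy group $G$. By the definition
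of $G$, the Tannakian category generated by $E$ is equivalent to the category
of finite dimensional representations of $G$, with rank corresponding to
dimension. An irreducible representation of an abelian affine group scheme over
an algebraically closed field has dimension one \cite[\S9.4]{Waterhouse}.
Hence there are stratified subbundles
\[
  0=E^0\subset E^1\subset\dots\subset E^h=E
\]
with successive quotients of rank one. These quotients are trivial by
Proposition~\ref{prop:line}, and each $E^m$ has a logarithmic lattice by
Remark~\ref{rem:lattice}\,\ref{it:sub}. If $E^m$ is trivial, then so is
$E^{m+1}$ by Proposition~\ref{prop:ext}. By induction, $E$ is trivial.

The second formulation follows because the representations of the
abelianization are the objects with abelian monodromy, and an affine group
scheme all of whose finite dimensional representations are trivial is itself
trivial.
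\end{proof}

\end{document}
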